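# Bottlenecks of SLE₄ and SLE₈

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\kappa=4$ and $\kappa=8$, the harmonic measure $\omega(z,\epsilon)$ of a disk $B(z,\epsilon)$ centered on the $\mathrm{SLE}_\kappa$ trace can be smaller than every power of $\epsilon$. Let $\alpha(z)$ be the upper limit of $\log\log(1/\omega(z,\epsilon))/\log(1/\epsilon)$. We prove that a.s. the points of $\mathrm{SLE}_4$ with $\alpha=a$ have Hausdorff dimension $3/2-a/2$ for all $a\in[0,3]$. For the tip of $\mathrm{SLE}_8$ the dimension is $2-a/2$ for all $a\in[0,4]$. These formulas were conjectured by Kavvadias, Miller and Schoug.

For $\mathrm{SLE}_4$ we also show that the upper limit is nowhere a limit unless it is zero, and that the domain on one side of the curve fails the Poincaré inequality.

## 1. Introduction

Chordal $\mathrm{SLE}_\kappa$ is the random curve $\gamma$ in the upper half plane $\mathbb H$ whose Loewner driving function is Brownian motion of speed $\kappa$. The curve is simple for $\kappa\le4$ and fills space for $\kappa\ge8$. At the two critical values it forms very narrow bottlenecks: $\mathrm{SLE}_4$ nearly closes loops, and $\mathrm{SLE}_8$ nearly seals off regions that it has yet to fill.

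Away from these values, harmonic measure obeys power laws. The uniformizing map is Hölder continuous for $\kappa\ne4$ [RS], and the trace is Hölder continuous for $\kappa\ne8$ [Li, JL1]. The corresponding multifractal spectra were found in [GMS] and [JL2]. Those spectra do not distinguish between rates of decay faster than a power.

Kavvadias, Miller and Schoug [KMS] determined the fastest decay that occurs. It is $\exp(-\epsilon^{-3+o(1)})$ on one side of $\mathrm{SLE}_4$, and $\exp(-\epsilon^{-4+o(1)})$ at the tip of $\mathrm{SLE}_8$. In [KMS, §1.1] they conjectured that the points with decay $\exp(-\epsilon^{-a+o(1)})$ have dimension $3/2-a/2$ and $2-a/2$, respectively.

We prove both formulas, with the exponent read as an upper limit $\alpha$ as $\epsilon\to0$. Almost surely (Theorem 5.1),
$$\dim\{\alpha=a\}=\tfrac32-\tfrac a2\quad(\kappa=4,\ 0\le a\le3),\qquad \dim\{\alpha=a\}=2-\tfrac a2\quad(\kappa=8,\ 0\le a\le4).$$

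One could also read the conjecture as asking for a true limit. For $\mathrm{SLE}_4$ that version is false: a.s. no point has a positive limit exponent (Theorem 6.1). We expect the same for $\mathrm{SLE}_8$, but do not prove it.

The bottlenecks also affect the Laplacian. For $\kappa<4$, the domain on one side of $\mathrm{SLE}_\kappa$ in a disk is a Hölder domain, and so satisfies the Poincaré inequality [SS]. We show that for $\kappa=4$ the inequality fails, and zero lies in the essential Neumann spectrum (Theorem 7.1).

The proofs use the Loewner flow directly. At each critical value, a logarithmic observable of the flow becomes a driftless Brownian motion after a time change, and a bottleneck is a long excursion of this motion. The resulting tail exponent $1/2$, and the first moment count behind our upper bounds, were obtained in [KMS] using Liouville quantum gravity. For $\kappa=8$, Yuan [Y] treated them with the forward flow. The main new step is the lower bound. We sort the opportunities for a bottleneck by conformal size, so that those of one size use disjoint stretches of the driving function. A ubiquity argument, like Jaffard's for Lévy processes [J], then gives the dimension.

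Section 2 fixes notation and states the results we quote. Section 3 proves the upper bounds, Section 4 constructs bottlenecks, and Section 5 computes the dimensions. Sections 6 and 7 treat the limit exponent and the Neumann Laplacian. Section 8 lists some questions.

## 2. Definitions and background

### 2.1. The exponent

Let $\xi_t=\sqrt\kappa B_t$, with filtration $\mathcal F_t$. Let $g_t:H_t\to\mathbb H$ solve $\partial_tg_t=2/(g_t-\xi_t)$ with $g_0(z)=z$, and put $\hat f_t(z)=g_t^{-1}(z+\xi_t)$. We write $\mathrm{hm}(w,U;E)$ for the harmonic measure of $E\cap\partial U$ in $U$ from $w$.

For $\kappa=4$, the trace $\gamma$ is a simple transient path that meets $\mathbb R$ only at $0$ [RS]. Let $D$ be the component of $\mathbb H\setminus\gamma$ on its left, and fix $z_0\in D$. For $z\in\gamma(0,\infty)$ set
$$\omega(z,\epsilon)=\mathrm{hm}\bigl(z_0,D;B(z,\epsilon)\bigr).$$

For $\kappa=8$, the trace is a path that visits every point, and $H_t=\mathbb H\setminus\gamma[0,t]$ [LSW, RS]. For $z\in\mathbb H$, let $\tau_z$ be the first time it hits $z$, and set
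$$\omega(z,\epsilon)=\lim_{y\to\infty}\pi y\;\mathrm{hm}\bigl(iy,H_{\tau_z};B(z,\epsilon)\bigr).$$
This is the Lebesgue measure of the corresponding subset of $\mathbb R$ under $g_{\tau_z}$.

In both cases define
$$\alpha(z)=\limsup_{\epsilon\to0}\frac{\log\log(1/\omega(z,\epsilon))}{\log(1/\epsilon)}\ \ge0.\tag{2.1}$$
By Harnack's inequality, $\alpha$ does not depend on $z_0$.

We use the Koebe theorems freely. We also use Beurling's estimate in the following form: if $U\subset\mathbb H$ is simply connected, $z\in\partial U$ and $w\in U\cap B(z,\epsilon/2)$, then
$$\mathrm{hm}\bigl(w,U;B(z,\epsilon)\bigr)\ge c.\tag{2.2}$$
The constants $c,C$ never depend on $\epsilon$ or $\lambda$. In almost sure statements, they and the threshold for "small $\epsilon$" may be random.

### 2.2. Quoted results

**(R1)** Let $\kappa=4$. There is $h\in(0,1)$ such that a.s., for every $T$, there is $C$ with
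$$y|\hat f_t'(iy)|\le Cy^h,\qquad|\gamma(t)-\gamma(t')|\le C|t-t'|^h$$
for $t,t'\le T$ and $0<y\le1$ [Li, JL1].

**(R2)** Let $\kappa=4$. The $3/2$-dimensional Minkowski content $\Theta_t$ of $\gamma[0,t]$ is adapted, continuous and strictly increasing to $\infty$ [LR]. We call it *natural time* and define $\Gamma(\Theta_t)=\gamma(t)$. The following hold a.s. [Z, Theorem 1.2, §§3–4]:

- $\Gamma$ is locally Hölder continuous of every order less than $2/3$.
- For all $N$ and $\delta>0$, the path $\Gamma|_{[0,N]}$ spends time at most $Cr^{3/2-\delta}$ in any disk of radius $r\le1$.
- $\dim\Gamma(E)=\frac32\dim E$ simultaneously for all $E\subset[0,\infty)$.

In particular, for small $L$, every interval of length $L$ in $[0,N]$ has an image of diameter between $L^{2/3+\delta}$ and $L^{2/3-\delta}$.

**(R3)** Let $\kappa=8$, let $\delta>0$, and let $A\subset\mathbb H$ be compact. Almost surely, for small $\epsilon$, every arc $\gamma[t,t']\subset A$ of diameter at least $\epsilon$ contains a disk of radius $\epsilon^{1+\delta}$. See [GHM, Proposition 3.4 and Remark 3.9], and [KMS, §§1.3, 7] for this chordal form.

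Such an open disk lies in $H_t$. Indeed, it lies in $\overline{H_t}$, and (R3) shows that $\gamma[0,t]\cap\mathbb H$ is contained in the closure of the interior of $\gamma[0,t]$.

**(R4)** (Mass transference [BV].) Let $U\subset\mathbb R^n$ be open, let $0<d<n$, and let $r_i\to0$. Suppose that almost every point of $U$ lies in infinitely many balls $B(x_i,r_i^{d/n})$. Then the set of points lying in infinitely many $B(x_i,r_i)$ has infinite $d$-dimensional Hausdorff measure in every ball in $U$. The statement in [BV] is for $U=\mathbb R^n$; the general case follows by adding balls centered outside $U$.

### 2.3. Two Brownian motions

First let $\kappa=8$ and fix $w\in\mathbb H$. For $t<\tau_w$ put
$$Z_t=X_t+iY_t=g_t(w)-\xi_t,\qquad\Upsilon_t=Y_t/|g_t'(w)|,\qquad v_t=\sinh^{-1}(X_t/Y_t).$$
The coordinate $v$ is that of [RS, §3]. By Koebe's theorem, $\Upsilon_t/2\le\operatorname{dist}(w,\partial H_t)\le2\Upsilon_t$. Itô's formula gives
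$$dv=(4-\kappa/2)\,X|Z|^{-3}\,dt-|Z|^{-1}d\xi,$$
and the drift vanishes for $\kappa=8$. Call $s=\int|Z|^{-2}dt$ the *clock* of $w$. As a function of the clock, $v$ is a Brownian motion of speed $8$, and
$$d\log Y=-2\,ds,\qquad d\log\Upsilon=-4\,ds/\cosh^2v.\tag{2.3}$$

Now let $\kappa=4$. For $u\ge t$, the point $\gamma(t)$ has a left and a right image under $g_u$. Write them as $\xi_u-R^t_u$ and $\xi_u+\tilde R^t_u$. If $\tau$ is a stopping time, then $R^\tau/2$ and $\tilde R^\tau/2$ are two-dimensional Bessel processes started from $0$ at time $\tau$. Thus, from any later stopping time on, $\log R^\tau$ is a local martingale. It is a Brownian motion of speed $4$ in its *clock* $s=\int(R^\tau_u)^{-2}du$. The same holds for $\tilde R^\tau$.

For $t<t'\le u$, the left side of $\gamma[t,t']$ is mapped by $g_u$ to an interval of length $\ell_u(t,t')=R^t_u-R^{t'}_u$. Loewner's equation gives
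$$\partial_u\log\ell_u(t,t')=-\frac2{R^t_uR^{t'}_u}\le-\frac2{(R^t_u)^2}.\tag{2.4}$$

**Lemma 2.1.** *Let $\kappa=4$ and $t<t'\le T$. Put $R=R^t$ and $S=\int_{t'}^TR_u^{-2}du$. Then*
$$\tfrac12\Bigl(\min_{[t',T]}R\Bigr)e^{-4S}\le\ell_T(t,t')\le R_{t'}e^{-2S}.\tag{2.5}$$
*Moreover, for each $T>1$ there is a random $C$ such that, whenever $t<t'\le T-1$,*
$$C^{-1}\ell_T(t,t')\le\mathrm{hm}(z_0,D;\gamma[t,t'])\le C\,\ell_T(t,t').\tag{2.6}$$

**Proof.** The upper bound in (2.5) follows from (2.4). For the lower bound, let $u$ be the last time in $[t',T]$ with $R^{t'}_u\le R_u/2$. Then $\ell_u\ge R_u/2$, and after time $u$ the rate of decrease in (2.4) is at most $4/R^2$.

The left side of $\gamma[0,T-1]$ is mapped by $g_T$ to a compact interval disjoint from $g_T(\gamma[T,\infty))$. Near this interval, $g_T(D)$ coincides with $\mathbb H$. By reflection, harmonic measure in $g_T(D)$ has a positive continuous density there. This gives (2.6). ∎

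### 2.4. Long excursions

**Lemma 2.2.** *Let $\beta$ be a Brownian motion of speed $4$ or $8$ started at $0$, and let $\theta>0$. There are $c,T_0>0$ such that, for all $\lambda\ge1$, with probability at least $c/\sqrt\lambda$,*
$$-\theta<\beta_s<\theta+s\quad\text{and}\quad\int_0^se^{-2\beta}<T_0\qquad\text{for all }s\le\lambda.\tag{2.7}$$

**Proof.** Let $\mathbf Q$ be the law under which $\theta+\beta$ is a three-dimensional Bessel process of the same speed. On the event that $\beta>-\theta$ up to time $\lambda$, we have $d\mathbf P=\theta(\theta+\beta_\lambda)^{-1}d\mathbf Q$.

Under $\mathbf Q$, the event that $\beta_s<\theta+s$ for all $s\ge0$ has positive probability. Also $\int_0^\infty e^{-2\beta}<\infty$ a.s., and $\theta+\beta_\lambda$ has mean $O(\sqrt\lambda)$. So for large $T_0$ and $C$, with $\mathbf Q$-probability bounded below, (2.7) holds and $\theta+\beta_\lambda\le C\sqrt\lambda$. ∎

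## 3. Upper bounds

To treat both cases together, we regard $\omega$ and $\alpha$ as functions on a parameter space $P\subset\mathbb R^n$.

- For $\kappa=4$, let $P=(0,\infty)$, $n=1$ and $a_*=3$, and identify $p\in P$ with $\Gamma(p)$.
- For $\kappa=8$, let $P=\mathbb H$, $n=2$ and $a_*=4$.

Put $d(a)=n(1-a/a_*)$.

**Theorem 3.1.** *Almost surely, $\alpha\le a_*$ on $P$, and $\dim\{p\in P:\alpha(p)\ge a\}\le d(a)$ for all $a\in(0,a_*]$.*

**Lemma 3.2.** *Let $\kappa=4$ and $T\ge1$. For $t_0\in(0,1)$ and $\lambda\ge2$,*
$$\mathbf P\bigl[\ell_T(0,t_0)\le e^{-\lambda}\bigr]\le C\log(\lambda/t_0)/\sqrt\lambda .$$

**Proof.** Put $R=R^0$ and $\Lambda=\log(\lambda^2/\sqrt{t_0})$. We may assume that $\lambda$ is large and $\Lambda\le\lambda/8$.

Outside an event of probability $C\lambda^{-2}$, we have $R\le\lambda$ on $[0,T]$ and $R_{t_0}\ge\sqrt{t_0}/\lambda$. Then the Brownian motion $\beta=\log(R/R_{t_0})$ stays below $\Lambda$ until its clock reaches $S=\int_{t_0}^TR^{-2}$.

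If in addition $S\le\lambda/8$ and $\beta\ge-\lambda/4$ on $[0,S]$, then (2.5) gives $\ell_T(0,t_0)>e^{-\lambda}$. The probability that $\beta$ stays below $\Lambda$ until clock $\lambda/8$ is $O(\Lambda/\sqrt\lambda)$. The probability that it hits $-\lambda/4$ before $\Lambda$ is $O(\Lambda/\lambda)$. ∎

**Lemma 3.3.** *Let $\kappa=8$ and let $A\subset\mathbb H$ be compact. For $w\in A$, $r<1/2$ and $\lambda\ge1$,*
$$\mathbf P[\Upsilon\ge r\text{ at clock }\lambda]\le C\log(1/r)/\sqrt\lambda .$$

**Proof.** We may assume $\Upsilon_0>r$ and $|v_0|<\sqrt\lambda$. Let $S$ be the first clock value at which $\Upsilon=r$ or $|v|=\sqrt\lambda$. By (2.3) and Itô's formula, $\log\cosh v+\log\Upsilon$ is a bounded martingale up to $S$. Hence $\mathbf E|v_S|\le C\log(1/r)$.

This bounds $\mathbf P[|v_S|=\sqrt\lambda]$ as required. It also bounds $\mathbf P[S\ge\lambda]$, because $8\,\mathbf ES\le\mathbf Ev_S^2\le\sqrt\lambda\,\mathbf E|v_S|$. ∎

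**Proof of Theorem 3.1.** Fix rationals $a>0$ and $\delta\in(0,1)$. Let $\epsilon=2^{-j}$ and $\lambda=\epsilon^{-a}$. If $\alpha(z)>a$, then $\omega(z,\epsilon)\le e^{-2\lambda}$ for infinitely many $j$.

Let $\kappa=4$. Fix integers $N,T$ and put $t_0=\epsilon^{2/h}$. Divide $[0,N]$ into intervals of natural time of length $\epsilon^{3/2+\delta}$. Each begins at a stopping time $\tau$. Call the interval *bad* if $\ell_{\tau+T}(\tau,\tau+t_0)\le e^{-\lambda}$. By Lemma 3.2 and the strong Markov property, the expected number of bad intervals is at most $Cj\,\epsilon^{a/2-3/2-\delta}$.

Suppose that $z\in\gamma(0,T-2)$ lies in the image of the interval beginning at $\tau$. For small $\epsilon$, (R1) and (R2) give $\gamma[\tau,\tau+t_0]\subset B(z,\epsilon)$. By (2.6) and the monotonicity of $\ell$, if $\omega(z,\epsilon)\le e^{-2\lambda}$ then the interval is bad.

Summing over $j$, the points covered by infinitely many bad intervals have dimension at most $1-a/(3+2\delta)$. There are no such points if this number is negative.

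Let $\kappa=8$. Fix a compact $A\subset\mathbb H$ and put $r=\epsilon^{1+\delta}/16$. Call $w\in A\cap r\mathbb Z^2$ *bad* if $\Upsilon(w)\ge r$ at clock $\lambda/2$. By Lemma 3.3, the expected number of bad points is at most $Cj\,\epsilon^{a/2-2-2\delta}$.

Let $z$ be interior to $A$, with $\omega(z,\epsilon)\le e^{-2\lambda}$. Apply (R3) to the arc from time $\tau_z$ until the next exit from $B(z,\epsilon/2)$. For small $\epsilon$, this gives a grid point $w\in B(z,\epsilon/2)$ with $\Upsilon_{\tau_z}(w)\ge r$. The Poisson kernel at $g_{\tau_z}(w)$ is at most $1/(\pi Y_{\tau_z}(w))$, so (2.2) gives $Y_{\tau_z}(w)\le C\omega(z,\epsilon)$. By (2.3), $w$ is bad.

The disks of radius $\epsilon$ about bad points give the bound $2+2\delta-a/2$, and again there are no points if this is negative. Letting $\delta\to0$ and varying $a$ completes the proof. ∎

## 4. Bottlenecks

An *$(\epsilon,b)$-trap* is an open ball in $P$ on which $\omega(\cdot,\epsilon)\le\exp(-\epsilon^{-b})$.

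**Theorem 4.1.** *Let $0<b<a<a_*$ and $\delta>0$, and let $A\subset P$ be compact. The following hold with probability tending to $1$ as $\epsilon\to0$, uniformly in the deterministic set $J\subset A$.*

*(i) If $\kappa=8$ and $J$ is a square of side $\epsilon^{1-a/4}$, then $J$ contains the center of an $(\epsilon,b)$-trap of radius $\epsilon$.*

*(ii) If $\kappa=4$ and $J$ is an interval of length $\epsilon^{(3-a)/2}$, then $J$ contains the center of an $(\epsilon,b)$-trap of radius $\epsilon^{3/2+\delta}$. Moreover, there is a point $w$ with $B(w,\epsilon)\subset D$ whose hyperbolic distance from $z_0$ in $D$ is at least $\epsilon^{-b}$. Here $|w|$ is bounded by a random constant independent of $\epsilon$.*

We may assume $\delta<(a-b)/12$. Throughout this section,
$$\lambda=\epsilon^{-b},\qquad M=\lceil\epsilon^{-a/2+6\delta}\rceil .$$

Both parts follow one plan. For each of at most $1/\epsilon$ dyadic numbers $y$, called *scales*, we define a sequence of *trials*. A trial is an interval between two stopping times, and it begins no earlier than the end of the previous trial at its scale. Its outcome is known when it ends. Given the past at its beginning, it succeeds with probability at least $c/\sqrt\lambda$. Consequently,
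$$\mathbf P[\text{at some scale, the first }M\text{ trials occur and all fail}]\le\epsilon^{-1}\bigl(1-c/\sqrt\lambda\bigr)^M\to0.\tag{4.1}$$
It then remains to find one scale with $M$ trials.

### 4.1. The case $\kappa=8$

**Proof of Theorem 4.1(i).** Put $r=\epsilon^{1-2\delta}$ and $G=J\cap r\mathbb Z^2$, so that $|G|\ge c\,\epsilon^{-a/2+4\delta}$. Say that $w\in G$ is *ready at scale $y$* at time $t$ if
$$X_t(w)=0,\qquad y\le Y_t(w)\le2y,\qquad\epsilon^{1-\delta}\le\Upsilon_t(w)\le r .$$

A trial at scale $y$ begins as soon as no trial at that scale is in progress and some $w\in G$ is ready. Ties are broken in a fixed order. The process $v$ of this point is then a Brownian motion $\beta$ started at $0$. The trial succeeds if (2.7) holds with $\theta=1$. It ends when the clock has advanced by $\lambda$, or when (2.7) first fails.

During the trial,
$$|Z|=Y\cosh v\le2y\,e^{-2s}e^{1+s}.$$
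Hence the trial lasts for time $\int|Z|^2ds\le Cy^2$. The driving function moves by at most $\sup|Z|+\int2|Z|\,ds\le Cy$. By (2.3), $\log\Upsilon$ decreases by at most $16T_0$.

*A success produces a trap.* At the end $\sigma$ of a successful trial, $Y_\sigma(w)\le Ce^{-2\lambda}$ and $\Upsilon_\sigma(w)\ge c\,\epsilon^{1-\delta}$. For small $\epsilon$, the disk $B(w,2\epsilon)$ therefore lies in $H_\sigma$, and $g_\sigma$ maps it into $B(g_\sigma(w),Y_\sigma(w)/2)$.

If $z\in B(w,\epsilon)$, then $\tau_z>\sigma$. A Brownian path that exits $H_{\tau_z}$ in $B(z,\epsilon)$ must hit $B(w,2\epsilon)$ before leaving $H_\sigma$. Thus $\omega(z,\epsilon)\le CY_\sigma(w)\le e^{-\lambda}$.

*Only boundedly many points are ready at scale $y$ during one trial at scale $y$.* Suppose that the trial begins at time $t$, and that $w'$ is ready at a time $u$ during it. Since $\partial_tY^2\ge-4$, we have $y\le Y(w')\le Cy$ on $[t,u]$. Thus $g(w')$ moves by at most $Cy$ on $[t,u]$, and $|X_t(w')|\le Cy$. Also (2.3) gives $\Upsilon_t\le\Upsilon_u(Y_t/Y_u)^2\le Cr$.

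All such points $w'$ therefore lie within bounded hyperbolic distance of one another in $H_t$, and within distance $Cr$ of $\partial H_t$. By the distortion theorem they lie in a disk of radius $Cr$, which contains boundedly many points of $G$.

*Most points become ready.* Fix $w\in G$. Wait until $\Upsilon=r$, and then until the next zero of $v$. The Green function of $v$ killed at $0$ is at most $|v|/4$. So during the second wait, the expected decrease of $\log\Upsilon$ is at most $\int_0^\infty v\cosh^{-2}v\,dv<\infty$. With probability tending to $1$, we therefore have $\Upsilon\ge\epsilon^{1-\delta}$ at that zero.

By Lemma 3.3, with probability tending to $1$, $\Upsilon$ falls below $\epsilon^{1-\delta}$ before clock $\epsilon^{-\delta}$. On both events, $w$ is ready at a dyadic scale between $c\exp(-2\epsilon^{-\delta})$ and $C$. We take these $O(\epsilon^{-\delta})$ numbers as our scales.

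By Markov's inequality, with probability tending to $1$, half of the points of $G$ become ready. Then at least $c\,\epsilon^{-a/2+5\delta}$ of them are ready at one common scale. If that scale had fewer than $M$ trials, then every ready time would lie in one of these trials, and at most $CM$ points could be ready. This is a contradiction for small $\epsilon$, so (4.1) completes the proof. ∎

### 4.2. The case $\kappa=4$

Here the scales are the dyadic numbers in $[\epsilon^{2/h},1]$. Call a time $t$ *ready at scale $y$* if $y|\hat f_t'(iy)|\ge\epsilon^{1-\delta}$.

**Lemma 4.2.** *Almost surely, for every $T$ and all small $\epsilon$, each interval $I\subset[0,T]$ with $\operatorname{diam}\gamma(I)\ge\epsilon^{1-2\delta}$ contains a time that is ready at some scale $y$ with $y^2\le|I|$.*

**Proof.** By (R1), $|I|\ge\epsilon^{1/h}$. Let $y_0$ be the largest scale with $y_0^2\le|I|$, and suppose that no time in $I$ is ready at a scale $y\le y_0$.

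Integrate $|\hat f_t'|$ along the imaginary axis, using the distortion theorem between consecutive scales and (R1) below the smallest one. This gives
$$|\gamma(t)-\hat f_t(iy_0)|\le C\epsilon^{1-\delta}\log(1/\epsilon),\qquad t\in I.$$

For $0\le u\le y_0^2$, running Loewner's equation backward shows that $\hat f_{t+u}(iy_0)=\hat f_t(\zeta)$, where
$$y_0\le\operatorname{Im}\zeta\le3y_0,\qquad|\operatorname{Re}\zeta|\le2y_0+|\xi_{t+u}-\xi_t|.$$
By Lévy's modulus of continuity, $|\operatorname{Re}\zeta|\le Cy_0\sqrt{\log(1/\epsilon)}$. The distortion theorem then gives
$$|\hat f_{t+u}(iy_0)-\hat f_t(iy_0)|\le\epsilon^{1-\delta}(\log(1/\epsilon))^C.$$
Boundedly many such steps cover $I$. Hence $\operatorname{diam}\gamma(I)<\epsilon^{1-2\delta}$ for small $\epsilon$, a contradiction. ∎

The next lemma describes one trial at unit scale. Closing a bottleneck on the left is not enough, since a later strand might approach the enclosed arc from the right. Its left side would then contribute to $\omega$. Part (b) rules this out.

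**Lemma 4.3.** *There is an absolute constant $c_0\in(0,1)$ with the following property. For every $q\in(0,1)$ there are $c,c_1,T_1>0$ and $\rho\in(0,c_0/2)$ such that, for each $\lambda\ge1$, there are a stopping time $\sigma\in[2,T_1]$ and an event $E\in\mathcal F_\sigma$ with $\mathbf P[E]\ge c/\sqrt\lambda$. On $E$, with $z=\gamma(1/2)$:*

*(a) $\operatorname{Im}z\ge c_0$, $\ |z|\le1/c_0$, and $\ell_\sigma(0,2)\le e^{-2\lambda}/c_0$.*

*(b) Given $\mathcal F_\sigma$, with probability at least $1-q$, the disk $B(z,\rho)$ meets $\gamma$ only in $\gamma[0,2]$, and $B(z,\rho/2)\cap D$ contains a disk of radius $c_1$.*

**Proof.** Choose $c_0$ so that the following event $E_0\in\mathcal F_2$ has probability at least $3/4$:
$$\operatorname{Im}z\ge c_0,\quad|z|\le1/c_0,\quad\operatorname{dist}(z,\gamma[1,2])\ge c_0,\quad R^0_2,\tilde R^0_2\le1/c_0,\quad R^1_2,\tilde R^1_2\ge c_0 .$$
For $u\ge2$ put $Q_u=R^1_u/R^0_u$ and $\tilde Q_u=\tilde R^1_u/\tilde R^0_u$. Let $q_0=c_0^2/3$, and choose $q_1<q_0$ so that $2\log(1/q_0)\le q\log(1/q_1)$.

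We claim that there is $\rho<c_0/2$ such that on $E_0$,
$$Q,\tilde Q>q_1\text{ on }[2,\infty)\quad\Longrightarrow\quad\gamma[2,\infty)\cap\overline{B(z,\rho)}=\emptyset.\tag{4.2}$$
Suppose that $u>2$ is the first time after $2$ at which $\gamma$ hits this closed disk. Follow the segment from $\gamma(u)$ toward $z$ until it meets $\gamma[0,u]$ again. This gives a crosscut $L\subset\overline{B(z,\rho)}$ of $H_u$ from the tip to a point of $\gamma(0,1)$.

By symmetry, assume that $L$ lands on the left side. Then $g_u(L)$ separates $(\xi_u-R^1_u,\xi_u)$ from $(-\infty,\xi_u-R^0_u)$. Every curve in $H_u$ from $L$ to the negative real axis crosses the annulus $\rho<|\cdot-z|<c_0$. So the extremal distance between these two intervals in $\mathbb H$ is at least $(2\pi)^{-1}\log(c_0/\rho)$. But that distance is bounded in terms of $q_1$ when $Q_u>q_1$. This proves (4.2) for small $\rho$.

Let $E_1\subset E_0$ require in addition that $B(z,\rho/2)\setminus\gamma[0,2]$ contain a disk of radius $c_1$, joined within this set to the left side of $\gamma(0,2)$. For small $c_1$ we have $\mathbf P[E_1]\ge1/2$. If $E_1$ fails, put $\sigma=2$.

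On $E_1$, let $\beta=-\log(R^0/R^0_2)$, in the clock of $R^0$ counted from time $2$. Define $\theta$ by $e^\theta=1+c_0^2/2$. Stop when the clock reaches $\lambda$ or (2.7) fails, and call this time $\sigma$. Let $E$ be the event that $E_1$ and (2.7) hold. Then $\mathbf P[E]\ge c/\sqrt\lambda$, and
$$\sigma-2=(R^0_2)^2\int e^{-2\beta}ds\le T_0/c_0^2 .$$
Part (a) follows from (2.4).

For (b), we first show that $Q,\tilde Q\ge q_0$ on $[2,\sigma]$. By (2.4) and (2.7),
$$1-Q_u=\frac{\ell_u(0,1)}{R^0_u}\le(1-c_0^2)\,e^{-2s+\beta_s}\le(1-c_0^2)e^\theta\le1-c_0^2/2 .$$
Left images move to the left, so $\xi_u\le\xi_2+(e^\theta-1)R^0_2\le\xi_2+c_0/2$. Right images move to the right and approach each other. Hence $\tilde R^1_u\ge c_0/2$ and $\tilde R^0_u-\tilde R^1_u\le1/c_0$, which gives $\tilde Q_u\ge q_0$.

Finally, $\log(1/Q)=\log R^0-\log R^1$ is a nonnegative local martingale, and so is $\log(1/\tilde Q)$. By the maximal inequality, the conditional probability that $Q$ or $\tilde Q$ reaches $q_1$ after $\sigma$ is at most $q$. If neither does, (4.2) applies, and the disk from $E_1$ lies in $D$. ∎

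**Proof of Theorem 4.1(ii).** Fix $q\in(0,1)$. Beginning at the start of $J$, start a trial at scale $y$ at each first ready time $t$ at which no trial at that scale is in progress. The trial consists of applying Lemma 4.3 to the $\mathrm{SLE}_4$
$$u\mapsto\bigl(g_t(\gamma(t+y^2u))-\xi_t\bigr)/y .$$
It lasts at most $T_1y^2$, and it succeeds when $E$ occurs.

Inside $J$, take at least $\frac12\epsilon^{-a/2+4\delta}$ consecutive intervals of natural length $\epsilon^{3/2-4\delta}$. By (R2), for small $\epsilon$, each has an image of diameter at least $\epsilon^{1-2\delta}$. Lemma 4.2 assigns a scale to each. There are $O(\log(1/\epsilon))$ scales, so one scale $y$ is assigned to at least $\epsilon^{-a/2+5\delta}$ intervals.

Each of these intervals has capacity duration at least $y^2$ and contains a ready time. One trial meets at most $T_1+2$ of them. Hence more than $M$ trials at scale $y$ begin in $J$, and the first $M$ end in $J$. By (4.1), with probability tending to $1$, some successful trial begins and ends in $J$.

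Among all scales, choose the successful trial that ends first. Its end is a stopping time. So the conclusion of Lemma 4.3(b) holds for it, except on an event of probability at most $q$.

Let $t$ and $y$ be its starting time and scale, let $z$ be the point from Lemma 4.3, and put $F(\zeta)=\hat f_t(y\zeta)$. Since $|F'(i)|\ge\epsilon^{1-\delta}$, the set $F(B(z,\rho))$ contains $B(F(z),2\epsilon)$ for small $\epsilon$. It meets $\partial D$ only in $\gamma[t,t+2y^2]$. By Lemma 4.3(a) and (2.6),
$$\mathrm{hm}\bigl(z_0,D;\gamma[t,t+2y^2]\bigr)\le Ce^{-2\lambda}.\tag{4.3}$$
Thus $\omega(\cdot,\epsilon)\le e^{-\lambda}$ on $\gamma\cap B(F(z),\epsilon)$. By (R2), the interval of radius $\epsilon^{3/2+\delta}$ about the natural time of $F(z)$ is a trap.

Let $w$ be the image under $F$ of the center of the disk in Lemma 4.3(b). Then $B(w,\epsilon)\subset D$ for small $\epsilon$. Also $|w|$ is bounded, because $w=\hat f_t(\zeta)$ with $|\zeta|\le2/c_0$ and $t$ bounded.

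By (2.2), applied before mapping by $F$, the arc in (4.3) has harmonic measure at least $c$ from $w$. Harnack's inequality shows that the hyperbolic distance from $z_0$ to $w$ is at least $2\lambda-C\ge\lambda$. Since $q$ was arbitrary, the proof is complete. ∎

## 5. Dimensions

**Theorem 5.1.** *The following hold almost surely.*

*(i) For $\kappa=4$, we have $\alpha\le3$ on $\gamma(0,\infty)$. For every $a\in[0,3]$, the set $\{\alpha=a\}$ meets every nontrivial subarc in a nonempty set of Hausdorff dimension $3/2-a/2$.*

*(ii) For $\kappa=8$, we have $\alpha\le4$ on $\mathbb H$. For every $a\in[0,4]$, the set $\{\alpha=a\}$ meets every nonempty open subset of $\mathbb H$ in a nonempty set of Hausdorff dimension $2-a/2$.*

**Proof.** By (R2), it suffices to show that $\{\alpha=a\}$ is nonempty and has dimension $d(a)$ in every ball in $P$. Theorem 3.1 gives the upper bound.

Fix rational parameters $b<a'<a_*$ and $\delta$, and a compact $A\subset P$ from a countable exhaustion. Cover $A$ by a grid of the intervals or squares in Theorem 4.1, with $a'$ in place of $a$. The expected total measure of the cells containing no center of a trap tends to $0$. Hence this measure tends to $0$ a.s. along some sequence of $\epsilon$. We work on the event that this holds for all these parameters.

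Let $0<a<a_*$. Choose rationals $b_k<a_k<a$ with $b_k\to a$. Choose $\delta_k$ so small that, for small $\epsilon$, enlarging the radius $\varrho$ of a trap to $\varrho^{d(a)/n}$ makes it cover the cell containing its center. This is possible because
$$1-\frac a4<1-\frac{a_k}4\quad(\kappa=8),\qquad\Bigl(\frac32+\delta_k\Bigr)\Bigl(1-\frac a3\Bigr)<\frac{3-a_k}2\quad(\kappa=4)$$
once $\delta_k$ is small.

Choose $\epsilon_k\to0$ so that the cells without a trap have measure at most $2^{-k}$ in the $k$-th compact set. Select one $(\epsilon_k,b_k)$-trap for each remaining cell. Almost every point of $P$ lies in infinitely many of the enlarged traps.

A point lying in infinitely many of the traps themselves has $\alpha\ge a$. By (R4), $\{\alpha\ge a\}$ has infinite $d(a)$-dimensional measure in every ball. By Theorem 3.1, $\{\alpha>a\}$ is a countable union of sets of dimension less than $d(a)$. The claim follows for $0<a<a_*$.

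Likewise $\{\alpha>0\}$ has Lebesgue measure zero in $P$, which settles $a=0$. Finally, for each $k$, the union of all $(\epsilon,a_*-1/k)$-traps with $\epsilon<1/k$ is open and dense in $P$. By Baire's theorem, $\alpha=a_*$ on a dense set. ∎

## 6. Oscillation

**Theorem 6.1.** *Let $\kappa=4$. Almost surely there is no $z\in\gamma(0,\infty)$ at which the quotient in (2.1) converges to a positive limit.*

The idea is that a positive limit forces many bottlenecks of very different strengths near one point. They must form during disjoint time intervals, so their probabilities multiply.

**Proof.** Fix integers $m,N,T$ and a rational $a\in[20/m,4]$, and put $\delta=1/(5m^2)$. By Theorem 3.1, it suffices to exclude points $z=\gamma(t)$ with $0<t<T-2$ and $\Theta_t<N-1$ that satisfy
$$\epsilon^{-a+\delta}\le\log(1/\omega(z,\epsilon))\le\epsilon^{-a-\delta}\qquad\text{for all small }\epsilon.\tag{6.1}$$

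Let $\epsilon=2^{-j}$, and for $1\le i\le m$ set
$$K=\epsilon^{-\delta},\qquad t_0=\epsilon^{3/h},\qquad\epsilon_i=\epsilon^{1+i/m},\qquad\lambda_i=\epsilon_i^{-a}.$$
Then $K^{100}\le\lambda_i\le\epsilon^{-8}$, $\ \lambda_{i+1}\ge K^{100}\lambda_i$, and $\epsilon_i^{-\delta}\le K^2$.

An *$i$-arc* is the part of the curve between two consecutive multiples of $\epsilon_i^{3/2+\delta}$ in natural time, within $[0,N]$. For small $\epsilon$ there are at most $\epsilon^{-4}$ of them, each of diameter at most $\epsilon_i$.

For an $i$-arc $\gamma[\tau,\tau']$, put $\sigma=\tau'+t_0$ and $R=R^\tau$. Let $\beta_s$ be $\log R$ in its clock counted from $\sigma$. Consider the following properties.

1. $R_\sigma\ge e^{-K}$, and $R<e^K$ on $[\tau,\tau+T]$.
2. $|\beta_{s'}-\beta_s|\le K(1+\sqrt{s'-s})$ for $0\le s\le s'\le\epsilon^{-9}$.
3. Before reaching $K$, the process $\beta$ spends clock at most $K^3$ in $[-K-1,K]$, and makes at most $K^2$ downcrossings of $[-K-1,-K]$.

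Each fails with probability at most $e^{-cK}$. For the first, use $R_\sigma\ge R^{\tau'}_\sigma$ and the Bessel law. The second is a Gaussian estimate. For the third, the occupation time has mean $O(K^2)$ from any starting point, and the number of downcrossings has mean $O(K)$. The Markov property gives exponential tails for both. By Borel–Cantelli, all arcs have these properties for all large $j$.

A *dip* of $R$ begins when $R$ falls to $e^{-K-1}$ and ends when it returns to $e^{-K}$. We number the dips in order from time $\sigma$.

*Each $i$ gives a long dip.* Suppose that $z$ satisfies (6.1). Some $i$-arc meeting $B(z,\epsilon_i)$ has harmonic measure at least $\epsilon^4\omega(z,\epsilon_i)$. For this arc, $\gamma[\tau,\sigma]\subset B(z,4\epsilon_i)$. Therefore (2.6) and (6.1) give
$$\lambda_i/K^3\le-\log\ell_T(\tau,\sigma)\le\lambda_iK^3.$$

Let $S_i=\int_\sigma^TR^{-2}$. The upper bound in (2.5) and property 1 give
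$$S_i\le\lambda_iK^3.\tag{6.2}$$
By properties 1 and 2, $-\log\min_{[\sigma,T]}R\le3K^{5/2}\sqrt{\lambda_i}$. The lower bound in (2.5) then gives $S_i\ge\lambda_i/(5K^3)$.

For small $\epsilon$ no dip is in progress at time $T$, since $R_T\ge R^{T-1}_T>e^{-K}$. By property 3, one of the first $K^2$ dips ends before $T$ and has clock length at least $2\Lambda_i$, where $\Lambda_i=\lambda_i/K^6$.

Let the *$i$-th window* be the part of this dip in which the clock, counted from the start of the dip, lies in $[K^3,\Lambda_i]$. By property 2, $\beta\ge-K^3$ when the window begins. Write $\tau_i$ and $R_i$ for the starting time and the process of the chosen $i$-arc.

*The windows are disjoint.* Suppose that a time $u$ lies in windows $i\ne k$, labeled so that $\tau_i\le\tau_k$. Then $R_k\le R_i$. After time $u$, the two dips still have clock lengths at least $\Lambda_i$ and $\Lambda_k$ to run.

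If $i>k$, then $S_k\ge\Lambda_i>\lambda_kK^3$, contradicting (6.2).

If $i<k$, let $u_0$ be the beginning of the dip of $R_i$. That dip lasts at most $e^{-2K}S_i<t_0\le u-\tau_k$, so $u_0>\tau_k$. For $u'\in[u,T]$, let $s\ge K^3$ be the clock of $R_i$ on $[u_0,u']$. By (2.4) and property 2,
$$R_i(u')-R_k(u')\le R_i(u_0)e^{-2s},\qquad R_i(u')\ge R_i(u_0)e^{-K(1+\sqrt s)}\ge R_i(u_0)e^{-s}.$$
Hence $R_k\ge R_i/2$ on $[u,T]$. The clock of $R_k$ on this interval is then at most $4S_i<\Lambda_k$, again a contradiction.

*Counting.* Choose $x\in\epsilon^2\mathbb Z^2$ within $\epsilon^2$ of $z$. For small $\epsilon$ we have $|x|\le1/\epsilon$, so there are $O(\epsilon^{-6})$ choices of $x$. The chosen $i$-arc starts in $B(x,3\epsilon_i)$. By (R2), at most $C\epsilon_i^{-2\delta}\le K^5$ of the $i$-arcs start there.

For each $i$, specify the rank of the chosen arc among these, and the number of its dip. There are at most $K^{7m}$ ways to do so. With $x$ and these numbers fixed, each window begins at a stopping time.

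Given the past at that time, and given $\beta\ge-K^3$, the dip lasts through the window with probability at most
$$CK^3/\sqrt{\Lambda_i}\le K^7/\sqrt{\lambda_i}.$$
For each of the $m!$ orders of the disjoint windows, the strong Markov property multiplies these bounds. The probability that such a configuration exists is therefore at most
$$C\epsilon^{-6}K^{14m}\prod_{i=1}^m\lambda_i^{-1/2}\le C\epsilon^{-6-14/(5m)+am/2}\le C\epsilon^3.$$
This is summable in $j$. Since (6.1) produces such a configuration for every large $j$, the theorem follows. ∎

## 7. The Neumann Laplacian

Let $\varphi$ be a Möbius map of $\mathbb H$ onto the unit disk $\mathbb U$. For $\kappa=4$, the set $\Omega=\varphi(D)$ is a bounded Jordan domain.

**Theorem 7.1.** *Almost surely, zero belongs to the essential spectrum of the Neumann Laplacian of $\Omega$. Moreover, there is no constant $C$ such that*
$$\int_\Omega|u-u_\Omega|^2\le C\int_\Omega|\nabla u|^2\qquad\text{for all }u\in W^{1,2}(\Omega),$$
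*where $u_\Omega$ is the mean of $u$.*

**Proof.** We use the classical test functions for domains with rooms and passages. Apply Theorem 4.1(ii) with $b=5/2$ along a rapidly decreasing sequence $\epsilon_k$. Almost surely, for large $k$, it gives a bounded sequence of points $w_k$ with $B(w_k,\epsilon_k)\subset D$. Their hyperbolic distances from $z_0$ are at least $\lambda_k=\epsilon_k^{-5/2}$.

Let $\psi:\Omega\to\mathbb U$ be conformal with $\psi(\varphi(z_0))=0$, and put $\zeta_k=\psi(\varphi(w_k))$. Then $1-|\zeta_k|\le2e^{-\lambda_k}$. So for large $k$, the map $\psi\circ\varphi$ sends $B(w_k,\epsilon_k/2)$ into $B(\zeta_k,e^{-\lambda_k/2})$.

Let $\chi_k$ equal $1$ on the latter disk, vanish outside $B(\zeta_k,e^{-\lambda_k/4})$, and be affine in $\log|\zeta-\zeta_k|$ in between. For $u_k=\chi_k\circ\psi$,
$$\int_\Omega|\nabla u_k|^2\le8\pi/\lambda_k,\qquad\int_\Omega u_k^2\ge c\,\epsilon_k^2 .$$
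The Rayleigh quotients are thus $O(\epsilon_k^{1/2})$.

The areas of the supports tend to $0$, because $|(\psi^{-1})'|^2$ is integrable. Hence $u_k/\|u_k\|_2$ tends weakly to $0$ in $L^2(\Omega)$, and in particular its mean tends to $0$. Both assertions follow. ∎

## 8. Discussion and open problems

The proof of Theorem 6.1 uses the ordering of the processes $R^t$. We have no substitute for it when $\kappa=8$.

**Conjecture 8.1.** Theorem 6.1 also holds for $\kappa=8$.

Let $\underline\alpha$ be the lower limit of the quotient in (2.1). To have $\alpha=a$ and $\underline\alpha=b>0$, a point should need bottlenecks at radii $\epsilon_k$ with $\epsilon_{k+1}\approx\epsilon_k^{a/b}$. Each should cost a factor $\epsilon_k^{a/2}$. This heuristic suggests the following.

**Conjecture 8.2.** Let $\kappa\in\{4,8\}$ and $0<b<a$. The set $\{\alpha=a,\ \underline\alpha=b\}$ has dimension
$$1+\frac\kappa8-\frac{a^2}{2(a-b)}$$
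when this number is positive, and is empty when it is negative.

**Problem 8.3.** Is the Neumann spectrum of $\Omega$ all of $[0,\infty)$? At what rate does reflected Brownian motion in $\Omega$ approach equilibrium?
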